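\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[a4paper,margin=2cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\Ct}{\mathcal C\langle t\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Scalar Subordination for Polynomials]{Scalar Subordination Functions for Polynomials in Free Random Variables}
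\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehner and Szpojankowski proved that, for free $X$ and $Y$, conditioning the resolvent of $X+f(X)Yf^*(X)$ on $X$ amounts to replacing $Y$ by a scalar function. We extend scalar subordination to every selfadjoint noncommutative polynomial $P$. Off a discrete set of values of $z$, the conditional expectation of $(z-P)^{-1}$ is a constant plus a linear combination of resolvents $(\omega_j(z)-X)^{-1}$. Higher powers of resolvents do not occur, which answers a question from their later work. The number of the $\omega_j$ in each half-plane is given by the signature of the free difference quotient of $P$, and they are determined by a fixed point equation with a unique solution. We also find all polynomials in two variables for which one subordination function suffices. Examples show that neither selfadjointness nor boundedness can be dropped.
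\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In free probability the distribution of a selfadjoint random variable $X$ is usually studied through its Cauchy transform $G_X(z)=\varphi((z-X)^{-1})$, where $z$ lies in the upper half-plane $\C^+$. Voiculescu \cite{V93} discovered that for free $X$ and $Y$ one has $G_{X+Y}=G_X\circ\omega$ with an analytic self-map $\omega$ of $\C^+$. Biane \cite{Biane} traced this back to the identity
\begin{equation}\label{eq:biane}
 \E[(z-X-Y)^{-1}]=(\omega(z)-X)^{-1},
\end{equation}
where $\E$ is the conditional expectation onto an algebra $\cB$ which contains $X$ and is free from $Y$. Lehner and Szpojankowski \cite[Theorem 4.1]{LS} proved a nonlinear version. For bounded $X,Y$ and a bounded Borel function $f$,
\begin{equation}\label{eq:LS}
 \E[(z-X-f(X)Yf^*(X))^{-1}]=(z-X-\delta(z)f(X)f^*(X))^{-1},
\end{equation}
and the scalar function $\delta$ is characterized by a fixed point equation.

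This result has been extended in two ways. Belinschi, Ko{\l}odziejek and Szpojankowski \cite{BKS} obtained scalar subordination for $A+FYF$ with unbounded operators and noncommuting $A,F$. For arbitrary polynomials one can combine a linearization with matrix valued subordination \cite{V00,BMS,BB} or with the calculus of Boolean cumulants \cite{LS2,CLS}. This expresses the conditional expectation as a rational function of $X$, in terms of a matrix that depends on the linearization. In \cite[Section 1.2]{LS2} the eigenvalues of this matrix are proposed as the generalization of $\omega$, and it is asked whether the matrix is diagonalizable. The intrinsic content of the question is whether higher powers of resolvents of $X$, and hence derivatives of $G_X$, are ever needed.

We show that for selfadjoint polynomials they are not. Our contributions are the following.
\begin{enumerate}[(i)]
\item Scalar subordination holds for every selfadjoint polynomial, and the number of subordination functions does not depend on the distribution of $X$ as long as its support is infinite (Theorem~\ref{thm:A}).
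\item These functions come from a fixed point equation which is uniquely solvable at each $z\in\C^+$ (Theorem~\ref{thm:main}). Neither the regularization of \cite{BMS} nor the restriction to large $z$ of \cite{LS2} is required.
\item Formula \eqref{eq:LS} extends to the case where $Y$ is replaced by any selfadjoint polynomial in $X$ and $Y$ (Theorem~\ref{thm:B}).
\item We determine the polynomials for which a single function is enough (Theorem~\ref{thm:C}).
\end{enumerate}

Let $\cB$ and $\cC$ be free von Neumann subalgebras of a tracial $W^*$-probability space $(\cA,\varphi)$, and let $\E$ be the conditional expectation onto $\cB$. Write $\Ct$ for the algebraic free product of $\cC$ and $\C[t]$, with $t=t^*$. Thus any number of variables free from $\cB$ may appear as coefficients. If $P\in\Ct$ is selfadjoint, its free difference quotient can be written as
\[
 \partial P=\sum_{j=1}^{d_+}a_j\otimes a_j^*-\sum_{j=d_++1}^{d}a_j\otimes a_j^*,\qquad d=d_++d_-,
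\]
with linearly independent $a_j$. We call $d$ the \emph{rank} and $(d_+,d_-)$ the \emph{signature} of $P$. A statement holds for \emph{generic} $z$ if it holds on $\C^+$ outside a bounded set without accumulation points in $\C^+$.

\begin{theorem}\label{thm:A}
Let $X\in\cB$ be selfadjoint with infinite spectrum, and let $P\in\Ct$ be selfadjoint of rank $d$ and signature $(d_+,d_-)$. There is an analytic function $\Omega:\C^+\to M_d(\C)$ such that, for every $z$, exactly $d_+$ of the eigenvalues $\omega_1(z),\dots,\omega_d(z)$ of $\Omega(z)$ lie in the upper and $d_-$ in the lower half-plane. For generic $z$ the matrix $\Omega(z)$ is diagonalizable, and there are scalars $c_j(z)$ with
\begin{equation}\label{eq:A}
 \E[(z-P(X))^{-1}]=c_0(z)+\sum_{j=1}^d c_j(z)\,(\omega_j(z)-X)^{-1}.
\end{equation}
In particular $G_{P(X)}(z)=c_0(z)+\sum_jc_j(z)G_X(\omega_j(z))$.
\end{theorem}

For $P=t+Y$ this is \eqref{eq:biane}. The next theorem allows Borel functions of $X$, and other elements of $\cB$, as outer coefficients.

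\begin{theorem}\label{thm:B}
Let $A=A^*$, $X=X^*$ and $F$ belong to $\cB$, and let $P\in\Ct$ be selfadjoint of rank $d$. Then for all $z\in\C^+$
\begin{equation}\label{eq:B}
 \E[(z-A-FP(X)F^*)^{-1}]=(z-A-F\delta(z,X)F^*)^{-1}.
\end{equation}
Here $x\mapsto\delta(z,x)$ is a rational function of degree at most $d$ without real poles, and for generic $z$ its finite poles are simple. For real $x$, the function $z\mapsto\delta(z,x)$ is a real constant plus the Cauchy transform of a compactly supported positive measure.
\end{theorem}

Formula \eqref{eq:LS} is the case $P=Y$, $d=0$, $A=X$, $F=f(X)$. Our third theorem is its converse.

\begin{theorem}\label{thm:C}
For a selfadjoint polynomial $P$ in two noncommuting variables the following are equivalent.
\begin{enumerate}[(a)]
\item $P(X,Y)=g(X)+f(X)h(Y)f(X)^*$ for some polynomials $f,g,h$ with $g,h$ real.
\item There are polynomials $g,\Psi$ such that for all bounded free selfadjoint $X,Y$ and all $z\in\C^+$ there is $\delta\in\C$ with $\E[(z-P(X,Y))^{-1}]=(z-g(X)-\delta\Psi(X))^{-1}$.
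\item For all such $X,Y,z$ there is $\delta\in\C$ with $\E[(z-P(X,Y))^{-1}]=(z-P(X,\delta))^{-1}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:shallow} describes, for fixed distributions, when the right hand side of \eqref{eq:A} is the inverse of a polynomial of degree $d$. It can also be the inverse of a polynomial of smaller degree, even for all distributions at once (Section~\ref{ex:comm}). We do not have a complete list of these exceptional polynomials.

As explained above, rationality in $X$ is known, and \eqref{eq:B} by itself can be extracted from matrix valued subordination. The main new points are the simplicity of the poles, their exact count, the pointwise uniqueness and the converse theorems. Several tools are borrowed. The use of the difference quotient for subordination is due to Voiculescu \cite{V00}. Our operator model is the standard decomposition of a free product \cite{VDN}, which was related to subordination by Lenczewski \cite{Len}. Lemma~\ref{lem:can} is a form of the minimal selfadjoint realization, see \cite{HMS}. The poles are studied by treating the value $x$ of $X$ as a spike that creates outlying eigenvalues, as in \cite{BBC}, and by applying the argument of Rellich's theorem \cite[Section II.6]{Kato} at $x=\infty$.

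Section~\ref{sec:prelim} fixes the notation and the operator model. Section~\ref{sec:dq} contains the basic resolvent formula and the analysis of its poles. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:sub}, together with a version for several variables. Section~\ref{sec:single} contains the converse results, and Section~\ref{sec:ex} the examples and counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduced words}
We assume that $\cB$ and $\cC$ generate $\cA$, and we apply $\varphi$ and $\E$ to matrices entrywise. A \emph{reduced word} is a product of centered elements taken alternately from $\cB$ and $\cC$. Reduced words with different patterns are orthogonal in $L^2(\cA)$. For equal patterns the inner product is the product of the inner products of the letters \cite{VDN}. Hence the algebra $\cA_0$ generated by $\cB$ and $\cC$ is their algebraic free product.

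We allow tuples $X=(X_1,\dots,X_m)$ of selfadjoint elements of $\cB$, and then $t=(t_1,\dots,t_m)$. We say that $X$ has \emph{no relations} if it annihilates no nonzero noncommutative complex polynomial. For $m=1$ this means that $X$ has infinite spectrum. In this case $p\mapsto p(X)$ is injective on $\Ct$.

\subsection{An operator model for the conditional expectation}
Let $\cH^\circ\subseteq L^2(\cA)$ be the closed span of the reduced words whose last letter lies in $\cC$. Put $\cH=\C v\oplus\cH^\circ$, where $v=1$, and let $e=vv^*$ be the projection onto $\C v$. Multiplication identifies $\cH\otimes L^2(\cB)$ with $L^2(\cA)$. Left multiplication by $\cC$ preserves $\cH$, and left multiplication by $b\in\cB$ preserves $\cH^\circ$. Let $\pi(b)$ be the latter operator, extended by $\pi(b)v=0$. On $\cH\otimes L^2(\cB)$ we then have
\begin{equation}\label{eq:model}
 c=c\otimes1,\qquad b=\pi(b)\otimes1+e\otimes b,\qquad \E[Z]=v^*Zv
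\end{equation}
for $c\in\cC$, $b\in\cB$ and $Z\in\cA$. For a tuple $x$ of bounded operators on any Hilbert space, in particular for numbers, put
\[
 p_x=p(\pi(X)\otimes1+e\otimes x),\qquad p\in\Ct .
\]
Thus $p_X=p(X)$, whereas $p_0$ should not be confused with $p(0)$. If $m=1$, the spectral theorem gives the following rule. To compute $\E$ of a product of factors $p(X)$ and $(z-P(X))^{-1}$, replace them by $p_x$ and $(z-P_x)^{-1}$, compress to $v$, and evaluate the resulting function of $x\in\R$ at $X$.

\subsection{The free difference quotient}
The derivations $\partial_i:\Ct\to\Ct\otimes\Ct$ are defined by $\partial_i\cC=0$ and $\partial_it_l=\delta_{il}1\otimes1$. They satisfy
\begin{equation}\label{eq:coass}
 (\partial_i\otimes\id)\partial_l=(\id\otimes\partial_l)\partial_i .
\end{equation}
If $\partial_ip=\sum_kp'_{ik}\otimes p''_{ik}$, then $\partial_i(p^*)=\sum_k(p''_{ik})^*\otimes(p'_{ik})^*$, and for any two tuples of operators
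\begin{equation}\label{eq:diff}
 p(y')-p(y)=\sum_{i,k}p'_{ik}(y')\,(y_i'-y_i)\,p''_{ik}(y).
\end{equation}
For matrices over $\Ct$ we write $Z\otimes Z'$ for the matrix with entries $\sum_kZ_{rk}\otimes Z'_{ks}$.

\section{Difference quotients and resolvents}\label{sec:dq}

\subsection{A matrix attached to a polynomial}
Let $P=P^*\in\Ct$. Let the row $a=(a_1,\dots,a_d)$ be a basis of the smallest space $\mathcal L$ such that $\partial_iP\in\mathcal L\otimes\Ct$ for all $i$. By selfadjointness
\[
 \partial_iP=aJ_i\otimes a^*
\]
with Hermitian $J_i\in M_d(\C)$. By minimality the ranges of the $J_i$ span $\C^d$, so the $J_i$ have no common kernel. For $m=1$ the matrix $J=J_1$ is invertible, of signature $(d_+,d_-)$.

\begin{lemma}\label{lem:can}
There is a selfadjoint $N\in M_d(\Ct)$ such that
\[
 \bP=\begin{pmatrix}P&a\\a^*&N\end{pmatrix}\quad\text{satisfies}\quad
 \partial_i\bP=\bP\,(0\oplus J_i)\otimes\bP\quad\text{for all }i.
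\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:coass} to $P$ gives $(\partial_ia)J_l\otimes a^*=aJ_i\otimes\partial_la^*$. The $a_r^*$ are independent and the ranges of the $J_l$ span $\C^d$. Hence $\partial_ia=a\otimes n_i$ for some $n_i\in M_d(\Ct)$. Then $\partial_la^*=n_l^*\otimes a^*$, and the identity becomes $n_iJ_l=J_in_l^*$.

Choose scalar matrices $Q_l$ with $\sum_lJ_lQ_l=1$ and put $N=\sum_ln_l^*Q_l$. Then $n_i=J_iN$ and $N^*=\sum_lQ_l^*J_lN=N$. This proves the formula for three of the four blocks. Applying \eqref{eq:coass} to $a$ gives $J_i(\partial_lN-NJ_l\otimes N)=0$ for all $i$, which proves it for the last one.
\end{proof}

\subsection{A formula for resolvents}
For a tuple $y$ put $L(y)=\sum_iJ_iy_i$ and $\hat L(y)=0\oplus L(y)$. Suppose that $\cC$, $y$ and two bounded operators $\Theta=\Theta^*$ and $\Phi$ act on a Hilbert space. Whenever the inverse exists, define
\[
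 \Gamma(y)=\Phi^*(z-\Theta-\Phi P(y)\Phi^*)^{-1}\Phi,\qquad
 \bR(y)=\bP(y)+\bP(y)\,(\Gamma(y)\oplus0)\,\bP(y).
\]
We allow $z=\infty$, with $\Gamma=0$. The lower right block of $\bR(y)$ is
\[
 T(y)=N(y)+a^*(y)\Gamma(y)a(y).
\]

\begin{lemma}\label{lem:res}
We have $\bR(y')-\bR(y)=\bR(y')\hat L(y'-y)\bR(y)=\bR(y)\hat L(y'-y)\bR(y')$. In particular $1-L(y'-y)T(y)$ is invertible, with inverse $1+L(y'-y)T(y')$.
\end{lemma}

\begin{proof}
Let a prime denote evaluation at $y'$, and put $\hat\Gamma=\Gamma\oplus0$. The resolvent identity reads $\hat\Gamma'-\hat\Gamma=\hat\Gamma'(\bP'-\bP)\hat\Gamma$. Multiplying out, we get
\[
 \bR'-\bR=(1+\bP'\hat\Gamma')(\bP'-\bP)(1+\hat\Gamma\bP).
\]
By \eqref{eq:diff} and Lemma~\ref{lem:can}, $\bP'-\bP=\bP'\hat L(y'-y)\bP$. This gives the first formula, and exchanging $y$ and $y'$ gives the second. The last claim follows from their lower right blocks.
\end{proof}

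Now let $\Theta$ and $\Phi$ act on $\cH$, and write $\Gamma_x,\bR_x,T_x$ for the values at $y=\pi(X)\otimes1+e\otimes x$. Let $\cU$ be the complement in the Riemann sphere of a compact interval containing the spectrum of $\Theta+\Phi P_0\Phi^*$. The function
\[
 W(z)=v^*T_0v\in M_d(\C)
\]
is analytic on $\cU$. It satisfies $W(\bar z)=W(z)^*$, and $\Im W\le0$ on $\C^+$.

\begin{lemma}\label{lem:comp}
If $z\in\cU$ and $\Gamma_x$ is defined, then $1-L(x)W$ is invertible and
\begin{align}
 v^*T_xv&=W(1-L(x)W)^{-1},\label{eq:Tx}\\
 \bR_x&=\bR_0+\bR_0v\,\bigl(0\oplus(1-L(x)W)^{-1}L(x)\bigr)\,v^*\bR_0.\label{eq:Rx}
\end{align}
For $z\in\C^+$ there are operators $Z_0,Z_1,Z_2$, independent of $x$, such that
\begin{equation}\label{eq:Gx}
 \Gamma_x=Z_0+Z_1(1-L(x)W)^{-1}L(x)Z_2 .
\end{equation}
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:res} the increment is $D=v\hat L(x)v^*$. Hence $W_x=v^*T_xv$ satisfies $W_x-W=W_xL(x)W=WL(x)W_x$. So $1+L(x)W_x$ is the inverse of $1-L(x)W$, and \eqref{eq:Tx} follows. Substituting one formula of Lemma~\ref{lem:res} into the other gives $\bR_x=\bR_0+\bR_0(D+D\bR_xD)\bR_0$, which is \eqref{eq:Rx}. Finally $\Gamma_x=\gamma+\gamma(P_x+P_x\Gamma_xP_x)\gamma$ with $\gamma=\Phi^*(z-\Theta)^{-1}\Phi$, and the expression in parentheses is the upper left entry of $\bR_x$.
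\end{proof}

\subsection{The poles are simple}
Fix a tuple $H$ of Hermitian matrices. If $m=1$ we take $H=1$, unless stated otherwise. For $x\in\C$ put
\[
 q(z,x)=\det(1-xL(H)W(z)).
\]
This is an element of $\K[x]$, where $\K$ is the field of meromorphic functions on $\cU$. By Lemma~\ref{lem:comp},
\begin{equation}\label{eq:q}
 q(z,x)\ne0\quad\text{for }x\in\R,\ z\in\C\setminus\R,\qquad\text{and}\qquad q(\infty,x)\equiv1.
\end{equation}
Indeed $q(\infty,\cdot)$ has no complex zeros and equals $1$ at the origin. In particular all roots of $q(z,\cdot)$ tend to infinity with $z$.

\begin{lemma}\label{lem:real}
Let $q_1\in\K[x]$ be a factor of $q$ of positive degree. There is a function $\lambda$, meromorphic at infinity, with a pole there and real on the real axis, such that $q_1(\lambda(x),x)=0$.
\end{lemma}

\begin{proof}
By Puiseux's theorem $q_1$ has a root which is a convergent Laurent series in $z^{-1/n}$, for some $n$. This root tends to infinity with $z$. We can therefore change the local parameter so that the branch is given by $x=\sigma^{-k}$ and $z=\sum_j\lambda_j\sigma^j$, where the series has a pole at $\sigma=0$. On the rays $\arg\sigma=0$ and $\arg\sigma=\pi/k$ the number $x$ is real, so $z$ is real by \eqref{eq:q}. Hence $\lambda_j$ and $\lambda_je^{ij\pi/k}$ are both real, and $\lambda_j=0$ unless $k$ divides $j$.
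\end{proof}

\begin{lemma}\label{lem:simple}
Let $r\in\K(x)$ be such that $qr\in\K[x]$. Assume that for each $x\in\R$ we have $|r(z,x)|\le C_x(1+|\Im z|^{-1})$. Then for generic $z$ all finite poles of $r(z,\cdot)$ are simple.
\end{lemma}

\begin{proof}
Write $r=p_0/q_0$ in lowest terms in $\K[x]$, with $q_0$ monic. Then $q_0$ divides $q$. Suppose that $q_1^2$ divides $q_0$ for some $q_1$ of positive degree, and take $\lambda$ from Lemma~\ref{lem:real}. For all large finite $z$ the coefficients of all these polynomials are analytic at $z$, and by B\'ezout's identity $p_0(z,\cdot)$ and $q_0(z,\cdot)$ have no common root. So for a large real $x$ the function $z\mapsto r(z,x)$ has a pole of order at least two at the real point $\lambda(x)$. This contradicts the assumed bound.

Thus $q_0$ is squarefree, and its discriminant is a nonzero element of $\K$. The zeros of the discriminant and the poles of the coefficients have no accumulation point in $\cU$. Since $\infty\in\cU$, the claim follows.
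\end{proof}

\section{Subordination for selfadjoint polynomials}\label{sec:sub}

\subsection{The subordination functions}
Here we take $\Theta=0$ and $\Phi=1$. We write $R=(z-P(X))^{-1}$, $R_x=(z-P_x)^{-1}$ and
\[
 C=T(0)=N(0)+a(0)^*(z-P(0))^{-1}a(0)\in M_d(\cC).
\]
The following statement contains Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $m=1$ and let $X$ have infinite spectrum. There is an analytic function $\Omega:\C^+\to M_d(\C)$ with the following properties.
\begin{enumerate}[(i)]
\item $\E[N(X)+a(X)^*Ra(X)]=(\Omega(z)-X)^{-1}J^{-1}$ for all $z\in\C^+$.
\item $\Omega(z)$ has $d_+$ eigenvalues in the upper and $d_-$ in the lower half-plane. They tend to infinity with $z$.
\item For generic $z$ the matrix $\Omega(z)$ is diagonalizable and \eqref{eq:A} holds. For the same $z$ and all $p,p'\in\Ct$, the element $\E[p(X)Rp'(X)]$ has the form \eqref{eq:A} with $c_0$ replaced by a polynomial in $X$. Every eigenvalue occurs as a pole for some $p,p'$.
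\item For every $z\in\C^+$ the matrix $\Lambda=J\Omega(z)$ has $\Im\Lambda\ge0$, and there is $S\in M_d(\C)$ such that the following inverses exist and
\begin{equation}\label{eq:fix}
 \varphi\bigl((\Lambda-L(X))^{-1}\bigr)=(\Lambda-S)^{-1}=\varphi\bigl(C(1-SC)^{-1}\bigr).
\end{equation}
\item For every $z\in\C^+$, no other matrix $\Lambda$ has the properties in (iv).
\end{enumerate}
\end{theorem}

The proof occupies four propositions. Three of them hold for any $m$, provided that $X$ has no relations, which we assume in this subsection.

\begin{proposition}\label{prop:inv}
For $z\in\C^+$ the matrices $W$ and $\varphi(T(X))$ are invertible. The inverse $\Lambda=W^{-1}$ satisfies $\Im\Lambda\ge0$ and $\E[T(X)]=(\Lambda-L(X))^{-1}$.
\end{proposition}

\begin{proof}
For $0\ne c\in\C^d$ we have $a(X)c\ne0$, and hence
\[
 \Im\bigl(c^*\varphi(T(X))c\bigr)=-\Im z\,\|Ra(X)c\|_2^2<0 .
\]
So $\varphi(T(X))$ is invertible. By \eqref{eq:model} and \eqref{eq:Tx}, $\E[T(X)]=(1-WL(X))^{-1}W$. Hence $W$ has trivial kernel, and the remaining claims follow.
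\end{proof}

\begin{proposition}
For $m=1$ the function $\Omega=J^{-1}W^{-1}$ has properties (i), (ii) and (iii).
\end{proposition}

\begin{proof}
Property (i) is Proposition~\ref{prop:inv}. The eigenvalues of $\Omega$ are the roots of $q(z,\cdot)$, so they are not real and tend to infinity with $z$. For $0<s\le1$ the matrix $\Lambda_s=(1-s)\Lambda+is$ has positive definite imaginary part. Thus the polynomial $\det(\Lambda_s-xJ)$, of degree $d$, has no real root for any $s\in[0,1]$. At $s=1$ it has $d_+$ roots in the upper and $d_-$ in the lower half-plane. This proves (ii).

By \eqref{eq:Tx} we have $(\Omega-x)^{-1}J^{-1}=v^*N_xv+v^*a_x^*R_xa_xv$ for real $x$. Since $\|R_x\|\le|\Im z|^{-1}$, Lemma~\ref{lem:simple} applies to each entry. So for generic $z$ the resolvent of $\Omega(z)$ has simple poles, that is, $\Omega(z)$ is diagonalizable. The same identity shows that every eigenvalue is a pole of one of the functions $v^*(a_r^*)_xR_x(a_s)_xv$.

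Since $(1-xJW)^{-1}=\Lambda(\Omega-x)^{-1}J^{-1}$, formula \eqref{eq:Gx} shows that $v^*p_xR_xp'_xv$ is rational in $x$, with at most simple poles at the $\omega_j$ and no other finite poles. Its partial fraction expansion is the asserted formula. For $p=p'=1$ the function is bounded on $\R$, so its polynomial part is constant.
\end{proof}

The next proof uses the derivation of Voiculescu's liberation theory \cite{V99}.

\begin{proposition}
The matrix $\Lambda=W^{-1}$ satisfies \eqref{eq:fix}.
\end{proposition}

\begin{proof}
Put $L=L(X)$, $T=T(X)$, $G=\varphi(T)$ and $S=\Lambda-G^{-1}$. The first equation in \eqref{eq:fix} holds by Proposition~\ref{prop:inv}, which also gives $\varphi(TL)=G\Lambda-1=GS$.

Let $\mathfrak d:\cA_0\to\cA_0\otimes\cA_0$ be the derivation with $\mathfrak d\cC=0$ and $\mathfrak db=b\otimes1-1\otimes b$ for $b\in\cB$. Checking on reduced words, we see that $(\varphi\otimes\varphi)\mathfrak d=0$. As $\mathfrak d$ is a right $\cC$-module map, $(\varphi\otimes\E_\cC)\mathfrak d=0$, where $\E_\cC$ is the conditional expectation onto $\cC$.

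Lemma~\ref{lem:res} gives $T=C+CLT=C+TLC$. Therefore $\mathfrak dT=TL\otimes T-T\otimes LT$ as power series in $1/z$ with coefficients over $\cA_0$. It follows that $\varphi(TL)\E_\cC[T]=G\,\E_\cC[LT]$ for large $z$, and then on $\C^+$ by analyticity. So $\E_\cC[LT]=S\,\E_\cC[T]$. The matrix $V=1+\E_\cC[LT]$ now satisfies $CV=\E_\cC[T]$ and $(1-SC)V=1$. Since $M_d(\cC)$ is finite, $V=(1-SC)^{-1}$, and $\varphi(CV)=G$.
\end{proof}

\begin{proposition}
Let $z\in\C^+$. If $\Im\Lambda\ge0$ and \eqref{eq:fix} holds for some $S$, then $\Lambda=W^{-1}$.
\end{proposition}

\begin{proof}
We center the two resolvents as in \cite{Haa}. Put $L=L(X)$ and $G=(\Lambda-S)^{-1}$. Define centered matrices $K_1\in M_d(\cB)$ and $K_2\in M_d(\cC)$ by
\[
 (\Lambda-L)^{-1}=G(1+K_1),\qquad C(1-SC)^{-1}=G(1+K_2).
\]
Since $(\Lambda-L)GK_1=(L-S)G$, we have
\[
 1-LC=\bigl(1-(L-S)G(1+K_2)\bigr)(1-SC)=(\Lambda-L)G\,(1-K_1K_2)(1-SC).
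\]
Consider the direct product over $n$ of the closed spans of the reduced words of length $n$. It contains $L^2(\cA)$, and $\cA_0$ acts on it, because each element of $\cA_0$ changes lengths by a bounded amount. The formal series $u=(1-SC)^{-1}\sum_{n\ge0}(K_1K_2)^n$ has entries in this space and satisfies
\begin{equation}\label{eq:u}
 (1-LC)u=(\Lambda-L)G .
\end{equation}

We claim that $u$ has entries in $L^2(\cA)$. Put $Q=(z-P(0))^{-1}a(0)(1-SC)^{-1}$, $Z=G^*(\Im\Lambda)G\ge0$ and $Z'=\varphi(K_1^*ZK_1)$. Taking imaginary parts in the first equation of \eqref{eq:fix} gives $-\Im G=Z+Z'$, and hence $G^*(\Im S)G=-Z'$. For $C'=C(1-SC)^{-1}$ we have
\[
 \Im C'=-\Im z\,Q^*Q+C'^*(\Im S)C'.
\]
Applying $\varphi$, we obtain
\[
 \Im z\,\varphi(Q^*Q)=Z-\mathcal T(Z),\qquad\text{where }\mathcal T(M)=\varphi\bigl(K_2^*\varphi(K_1^*MK_1)K_2\bigr).
\]
The map $\mathcal T$ is positive, so $\sum_n\mathcal T^n(\varphi(Q^*Q))\le Z/\Im z$ by telescoping. The rows $Q(K_1K_2)^n$ involve only words of lengths $2n$ and $2n+1$, and their Gram matrices are $\mathcal T^n(\varphi(Q^*Q))$. Thus $\psi=(z-P(0))^{-1}a(0)u$ has entries in $L^2(\cA)$. By \eqref{eq:u},
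\[
 (1-LN(0))u=(\Lambda-L)G+La(0)^*\psi .
\]
By Lemma~\ref{lem:res} with $z=\infty$, the matrix $1-LN(0)$ has the inverse $1+LN(X)\in M_d(\cA_0)$. This proves the claim.

Now \eqref{eq:u} gives
\[
 T(X)(\Lambda-L)G=Cu=G(1+K_2)\sum_{n\ge0}(K_1K_2)^n .
\]
All terms on the right other than $G$ have entries in $\cH^\circ$, on which $\E$ vanishes. So $\E[T(X)]=(\Lambda-L)^{-1}$, and Proposition~\ref{prop:inv} gives $\Lambda=W^{-1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Outer coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\Theta=\pi(A)$ and $\Phi=\pi(F)$, and put
\[
 \delta(z,x)=v^*(P_x+P_x\Gamma_xP_x)v .
\]
With respect to $L^2(\cA)=L^2(\cB)\oplus(\cH^\circ\otimes L^2(\cB))$, the operators $A$ and $F$ are block diagonal by \eqref{eq:model}, and $\E$ takes the upper left corner. The Schur complement of the lower right block of $z-A-FP_XF^*$ is therefore $z-A-F\delta(z,X)F^*$. This proves \eqref{eq:B}.

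For real $x$, the function $\delta(z,x)-v^*P_xv$ is the Cauchy transform of the spectral measure of $\Theta+\Phi P_x\Phi^*$ at the vector $\Phi P_xv$. Finally $\delta$ is the upper left entry of $v^*\bR_xv$. By \eqref{eq:Rx},
\[
 \delta(z,x)=w_0(z)+x\,w_1(z)(1-xJW(z))^{-1}Jw_2(z)
\]
with a scalar $w_0$, a row $w_1$ and a column $w_2$, all analytic on $\cU$. So $q$ and $q\delta$ are polynomials in $x$ of degree at most $d$, and we conclude by \eqref{eq:q} and Lemma~\ref{lem:simple}.
\end{proof}

\subsection{Conditioning on several variables}
For $m>1$ the counterpart of diagonalizability is complete reducibility.

\begin{theorem}
Let $X=(X_1,\dots,X_m)$ have no relations and let $P\in\Ct$ be selfadjoint. For generic $z$ the unital algebra generated by the matrices $W(z)J_i$ is semisimple. Consequently
\[
 \E[(z-P(X))^{-1}]=c_0+\sum_ju_j\Bigl(1-\sum_iZ_{ji}X_i\Bigr)^{-1}w_j .
\]
Here $c_0$, the rows $u_j$ and the columns $w_j$ are scalar, the tuples $(Z_{j1},\dots,Z_{jm})$ of complex matrices are irreducible, and their sizes add up to $d$.
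\end{theorem}

\begin{proof}
Again $\Theta=0$ and $\Phi=1$. Give $\K$ the involution $f\mapsto\overline{f(\bar z)}$. The matrices $WJ_i$ are selfadjoint for the Hermitian form on $\K^d$ defined by $\Lambda=W^{-1}$. Suppose that the unital $\K$-algebra which they generate has a nonzero radical. The last nonzero power $\mathfrak I$ of the radical is a selfadjoint ideal with $\mathfrak I^2=0$. So $V=\mathfrak I\K^d$ is a nonzero invariant subspace on which the form vanishes.

The $WJ_i$ have no common kernel, so they are not jointly nilpotent on $V$. Hence some product $WJ_{i_1}\cdots WJ_{i_n}$ with $n\ge1$ has nonzero trace on $V$. Put $H_i=\sum_{k:i_k=i}e_{k,k+1}\in M_n(\C)$, with indices modulo $n$. Then $(WL(H))^n$ has nonzero trace on $V\otimes\C^n$. This trace is a polynomial in $H$, so it is also nonzero for some Hermitian tuple $H$. For this tuple the determinant of $1-xWL(H)$ on $V\otimes\C^n$ is a factor of $q$ of positive degree.

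Take $\lambda$ from Lemma~\ref{lem:real}. For large real $x$ there is a nonzero vector $c=c(x)$, analytic in $x$, with
\[
 (\Lambda(\lambda(x))-xL(H))c=0,\qquad c^*\Lambda(\lambda(x))c=0 .
\]
Differentiating the first equation and using both, we get $\lambda'\,c^*\Lambda'(\lambda)c=c^*L(H)c=0$. We have $\lambda'\neq0$, and $\Lambda'\ge0$ on the real axis. So $\Lambda'(\lambda)c=0$, and $(\Lambda(z)-xL(H))c=O(|z-\lambda|^2)$. But by \eqref{eq:Tx} the inverse of $\Lambda(z)-xL(H)$ is $O(|\Im z|^{-1})$ near $\lambda$. This is a contradiction.

The algebra over $\K$ is thus semisimple, so its trace form is nondegenerate. Choose a basis consisting of words in the generators. For generic $z$ the coordinates of $1$ and of the generators and the structure constants are finite, and the Gram determinant of the trace form is nonzero. For such $z$ the complex algebra is semisimple. The formula follows from \eqref{eq:Gx} and $(1-LW)^{-1}L=\Lambda((1-WL)^{-1}-1)$, by splitting $\C^d$ into irreducible subspaces.
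\end{proof}

\section{When the conditional expectation is a single resolvent}\label{sec:single}

In this section $m=1$. For real $x$ put
\[
 P_x^\circ=(1-e)P_x(1-e),\qquad \xi_x=(1-e)P_xv,\qquad r(z,x)=v^*R_xv .
\]
Theorem~\ref{thm:B} with $A=0$ and $F=1$ says that $r=(z-\delta)^{-1}$, where
\begin{equation}\label{eq:delta}
 \delta(z,x)=v^*P_xv+\langle(z-P_x^\circ)^{-1}\xi_x,\xi_x\rangle=\sum_{n\ge0}\beta_{n+1}(x)z^{-n}.
\end{equation}
The polynomials $\beta_n(X)$ are the $\cB$-valued Boolean cumulants of $P(X)$. In particular $\beta_2(x)=\|\xi_x\|^2$ and $\beta_4(x)=\|P_x^\circ\xi_x\|^2$.

\subsection{Fixed distributions}
Call $P$ \emph{shallow} if it is a linear combination of monomials $t^ict^j$ with $c\in\cC$.

\begin{theorem}\label{thm:shallow}
Let $X$ have infinite spectrum and let $P\in\Ct$ be selfadjoint of rank $d$. The following are equivalent.
\begin{enumerate}[(a)]
\item $P$ is shallow.
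\item For one, or equivalently for all, $z\in\C^+$, the function $1/r(z,\cdot)$ is a polynomial of degree exactly $d$.
\item For all $n\geq 0$, $c=c^*\in\cC$ and $z\in\C^+$, the inverse of $\E[(z-P(X)-X^ncX^n)^{-1}]$ is a polynomial in $X$.
\end{enumerate}
\end{theorem}

In particular the bound $d$ in Theorems~\ref{thm:A} and~\ref{thm:B} is attained by every shallow polynomial.

\begin{lemma}\label{lem:zeta}
Let $X$ have infinite spectrum. If $P$ is shallow, then $P_x^\circ$ does not depend on $x$. Otherwise there are vectors $u_x\in\cH^\circ$ such that, as $x\to+\infty$,
\[
 u_x\to0,\qquad P_x^\circ u_x\to\zeta=\sum_\alpha f_\alpha(X)c_\alpha\ne0,
\]
where the $f_\alpha$ are polynomials and the $c_\alpha\in\cC$ are centered and linearly independent.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:model}. For the second, fix a linear basis of the centered elements of $\cC$. Expand $P$ in the monomials $t^{i_0}c_1t^{i_1}\cdots c_\ell t^{i_\ell}$, where the $c_k$ are basis elements and $i_1,\dots,i_{\ell-1}\ge1$. Choose a monomial of $P$ with maximal $\ell$, so that $\ell\ge2$, and among these one with maximal $i_1$. Let $\psi$ be the functional which takes the coefficient of $t^{i_1-1}c_2\cdots c_\ell t^{i_\ell}$. By maximality,
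\[
 p=(\id\otimes\psi)\partial P=f_0(t)+\sum_\alpha f_\alpha(t)c_\alpha,
\]
and the last sum is not zero. So $(1-e)p_xv=\zeta$ for every $x$.

The functionals $p'\mapsto v^*p'_yh$, with $y\in\R$ and $h\in\cH^\circ$, have common kernel $\C[t]$, and $\psi$ vanishes on $\C[t]$. On the span of the $a_r^*$ we can therefore write $\psi(p')=\sum_kv^*p'_{y_k}h_k$ as a finite sum. By \eqref{eq:diff},
\[
 \zeta=\sum_k\frac{P_x^\circ-P_{y_k}^\circ}{x-y_k}\,h_k .
\]
Take $u_x=\sum_kh_k/(x-y_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
Let $q$ and $q^\circ$ be the determinants belonging to $(\Theta,\Phi)=(0,1)$ and $(0,1-e)$, and let $\Gamma_x^\circ$ belong to the second choice. The derivative of $P_x$ is $\dot P_x=a_xvJv^*a_x^*$. By \eqref{eq:Tx}, the logarithmic derivative in $x$ of either determinant is $-\Tr(Jv^*N_xv)-\Tr(\Gamma_x\dot P_x)$, with the corresponding $\Gamma_x$. Block inversion gives $R_x-\Gamma_x^\circ=R_xeR_x/r$. So $q^\circ/q$ and $r$ have the same logarithmic derivative, and
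\[
 r(z,x)=r(z,0)\,q^\circ(z,x)/q(z,x).
\]
As $q(z,\cdot)$ has degree $d$, condition (b) holds at $z$ if and only if $q^\circ(z,\cdot)$ is constant.

If $P$ is shallow, then $\Gamma^\circ_x$ is defined for all complex $x$. So $q^\circ(z,\cdot)$ has no roots by Lemma~\ref{lem:comp}. Conversely, if $q^\circ(z,\cdot)$ is constant, then $\Gamma_x^\circ$ is a polynomial in $x$ by \eqref{eq:Gx}. Being bounded on $\R$, it is constant. Then $P_x^\circ$ is constant, and $P$ is shallow by Lemma~\ref{lem:zeta}. Thus (a) and (b) are equivalent, and (a) implies (c).

Assume that (c) holds and $P$ is not shallow. Take $u_x$ and $\zeta$ from Lemma~\ref{lem:zeta}. Choose a centered selfadjoint $c$ such that $f=\sum_\alpha\varphi(cc_\alpha)f_\alpha\ne0$. Since $X$ has infinite spectrum, there is $n>\deg P$ with $\langle\zeta,X^nc\rangle=\varphi(X^nf(X))\ne0$.

Replace $P$ by $P+t^nct^n$. This changes $P_x^\circ$ by a constant, so still $P_x^\circ u_x\to\zeta$, and now $x^{-n}\xi_x\to X^nc$. By (c) and \eqref{eq:delta}, $\delta(z,\cdot)$ is a polynomial of degree at most $2n$ for all $z$. Hence so is $\beta_4$, that is, $\|P_x^\circ\xi_x\|=O(x^n)$. We arrive at the contradiction
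\[
 \langle\zeta,X^nc\rangle=\lim_{x\to\infty}x^{-n}\langle u_x,P_x^\circ\xi_x\rangle=0. \qedhere
\]
\end{proof}

\subsection{A single subordination function}
We turn to Theorem~\ref{thm:C}. Let $\mu$ and $\nu$ be the laws of $X$ and $Y$. Unless stated otherwise they have infinite support. A monomial $X^{i_0}Y^{j_1}X^{i_1}\cdots Y^{j_\ell}X^{i_\ell}$, with all exponents other than $i_0$ and $i_\ell$ positive, has \emph{length} $\ell$. Centering all its factors except the outer powers of $X$ gives a \emph{centered monomial}.

The centered monomials form another basis. The change of basis is polynomial in the moments of $\mu$ and $\nu$, and it is the identity when all moments of positive order are set to zero. The part of $P$ of length zero in this basis is $\E[P]$. The vector $\xi_x$ is obtained from the remaining part $\mathring P=P-\E[P]$ by replacing each last factor $X^{i_\ell}$ by $x^{i_\ell}$. Finite moment vectors of the admissible laws fill an open set. So a polynomial identity in the moments which holds for these laws holds for all complex values of the moments.

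The next two lemmas assume (b), and that $P$ is not a polynomial in $X$ alone. Then $\beta_2$ is a nonzero multiple of $\Psi$. We may therefore take $\Psi$ monic and nonnegative on $\R$, of degree $2s$. By \eqref{eq:delta}, the spectral measure of $P_x^\circ$ at $\xi_x$ is $\Psi(x)$ times a compactly supported measure that does not depend on $x$.

\begin{lemma}\label{lem:top}
The part of $P(X,Y)-P(X,0)$ of highest degree in $X$ is $X^sh(Y)X^s$, where $h\neq0$ is a real polynomial with $h(0)=0$.
\end{lemma}

\begin{proof}
Let $P^{\rm top}$ be this part and $D$ its degree in $X$. Apply (b) to $\kappa X$ and $Y$, divide the second Boolean cumulant by $\kappa^{2D}$, and let $\kappa\to\infty$. We find that $\|\xi^{\rm top}_x\|^2$ is a multiple of $x^{2s}$, so $\xi_x^{\rm top}$ is $x^s$ times a fixed vector. Hence all centered monomials of positive length in $P^{\rm top}$ have last exponent $s$. Setting the moments to zero, we see that the same holds for its monomials.

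Let $\ell$ be their maximal length and suppose $\ell\ge2$. A centered monomial of length $\ell-1$ with last exponent greater than $s$ arises in only one way: from a monomial of length $\ell$, by replacing the last power of $Y$ by its expectation. So the coefficient of some such centered monomial is a nonzero linear form in the moments of $\nu$, a contradiction. Thus $P^{\rm top}=X^{D-s}h(Y)X^s$. Selfadjointness gives $D=2s$ and shows that $h$ is real.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $s\ge1$, and assume that $\nu$ is such that the coefficient of $x^{2s}$ in $\beta_1$ is nonzero. (This excludes one value of $\varphi(h(Y))$.) There is a constant $k_0$ such that, for all polynomials $b$,
\[
 \langle\pi(b(X))\xi_x,\xi_x\rangle=k_0\,\Psi(x)\int b\Psi\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $\pi_b=\pi(b(X))$. Let $k$ be a real polynomial, and apply (b) to $X+\varepsilon k(X)$ and $Y$. Solving for the scalar $\delta$ shows that it is differentiable in $\varepsilon$. Differentiate at $\varepsilon=0$, multiply by $b(X)$ and apply $\varphi$. By traciality this gives
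\[
 \int k(x)\Tr\bigl((\pi_b+b(x)e)R_x\dot P_xR_x\bigr)\,d\mu(x)=\int b\,\Bigl(k\frac{\partial r}{\partial x}+\dot\delta\,\Psi r^2\Bigr)\,d\mu ,
\]
where $\dot\delta$ does not depend on $b$. The term containing $e$ cancels the first term on the right. Put $I_z(b)=\int b\Psi r(z,\cdot)^2\,d\mu$. As $k$ is arbitrary,
\begin{equation}\label{eq:prop}
 I_z(1)\Tr(\pi_bR_x\dot P_xR_x)=I_z(b)\Tr(\pi_1R_x\dot P_xR_x)
\end{equation}
for $\mu$-almost all $x$. Both sides are rational in $x$, so this holds for all real $x$.

Let $x\to+\infty$. By Lemma~\ref{lem:top} we have $\|P_x^\circ\|=O(x^{2s-1})$. Also $\|\xi_x\|=O(x^s)$, while $\beta_1$ has degree at least $2s$. So $P_x$ has a simple isolated eigenvalue $\lambda=\lambda(x)\sim\beta_1(x)$, with eigenvector $v+\eta$, where $\eta=(\lambda-P_x^\circ)^{-1}\xi_x$. The support of the spectral measure at $\xi_x$ does not move, so
\[
 \lambda\eta=\xi_x+O(x^s/|\lambda|).
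\]
Take $x$ large with $\lambda'(x)\ne0$. Multiply \eqref{eq:prop} by $(z-\lambda)^2$ and let $z\to\lambda$. The compression of $\dot P_x$ to the eigenvector is $\lambda'(x)$, and we obtain
\[
 I_\lambda(1)\langle\pi_b\eta,\eta\rangle=I_\lambda(b)\|\eta\|^2 .
\]
Suppose that $\int b\Psi\,d\mu=0$. Then $I_\lambda(b)/I_\lambda(1)=O(1/|\lambda|)$, and so $\langle\pi_b\xi_x,\xi_x\rangle=O(x^{2s}/|\lambda|)=O(1)$ along a sequence $x\to\infty$. This polynomial in $x$ is therefore constant. Its integral against $\mu$ is $\varphi(\mathring Pb(X)\mathring P)=\int b\beta_2\,d\mu=0$, so it vanishes. The remaining case $b=1$ is the proportionality of $\beta_2$ and $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Theorem~\ref{thm:B} with $d=0$ shows that (a) implies (b). It also gives (c), because a nonconstant $h$ takes every complex value, and the case of constant $h$ is trivial.

Assume (c). The set $\mathcal Z=\{P(\cdot,y):y\in\C\}$ is an algebraic subset of a finite dimensional space of polynomials. If it is a point, (b) holds. Otherwise it is a curve, and we choose $t_0\in\R$ at which the leading coefficient of $P(t_0,y)$ in $y$ does not vanish. Then $\|p\|\le\mathrm{const}\cdot(1+|p(t_0)|)$ for $p\in\mathcal Z$.

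Letting $z\to\infty$ in (c) gives $\beta_1\in\mathcal Z$, and this persists for all complex values of the moments. Let $\mu$ be the point mass at $t_0$. Then $\beta_1(t_0)=\int P(t_0,y)\,d\nu(y)$ is affine in the moments of $\nu$. So $\beta_1$, a polynomial function of these moments with at most linear growth, is affine. Its range is an affine subspace of $\mathcal Z$. Point masses $\nu$ show that the range is all of $\mathcal Z$. Hence $\mathcal Z$ is a line, and (b) holds.

Finally assume (b), with $P$ not a polynomial in $X$ alone. If $s=0$, then Lemma~\ref{lem:top} gives (a). Let $s\ge1$, and take $\nu$ as in Lemma~\ref{lem:kernel}. Write $\mathring P=\sum X^iP_{ij}X^j$, where the $P_{ij}$ are sums of reduced words which begin and end with a polynomial in $Y$. By freeness,
\[
 \langle\pi_b\xi_x,\xi_x\rangle=\int b(w)\Bigl\|\sum w^ix^jP_{ij}\Bigr\|_2^2\,d\mu(w).
\]
Lemma~\ref{lem:kernel} shows that the squared norm equals $k_0\Psi(w)\Psi(x)$, and Lemma~\ref{lem:top} identifies its leading coefficient. Thus for real $w$ and $x$
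\begin{equation}\label{eq:kernel}
 \Bigl\|\sum w^ix^jP_{ij}\Bigr\|_2^2=\operatorname{Var}_\nu(h)\,\Psi(w)\Psi(x).
\end{equation}

The right hand side does not depend on $\mu$. Let $\ell$ be the maximal length of the monomials of $P$, and suppose $\ell\ge2$. Choose $w,x$ so that the component of length $\ell$ of $\sum w^ix^jP_{ij}$ is nonzero. It is orthogonal to the other components. When $X$ is replaced by $\kappa X$, it becomes a nonzero polynomial in $\kappa$ without constant term, and so it is unbounded. This contradicts \eqref{eq:kernel}. Therefore
\[
 P=P(X,0)+\sum X^ih_{ij}(Y)X^j,\qquad h_{ij}(0)=0 .
\]
Put $p(w,y,x)=\sum w^ih_{ij}(y)x^j$. Identity \eqref{eq:kernel} extends to all $\nu$. For the uniform law on $\{0,y\}$ it reads $|p(w,y,x)|^2=\Psi(w)h(y)^2\Psi(x)$. By unique factorization $p=f(w)h_1(y)f_1(x)$, with $f$ and $f_1$ monic. Since $P$ is selfadjoint, $h_1$ is real and $f_1(X)=f(X)^*$. This is (a).
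\end{proof}

\section{Examples}\label{sec:ex}

Throughout, $X$ is bounded and selfadjoint with infinite spectrum, and $Y$ is nonconstant and free from $X$. Except where stated otherwise, $Y$ is bounded and selfadjoint.

\subsection{Example: Ranks and signatures}
For a polynomial $f$ of degree $n\ge1$, the rank of $t+f(t)Yf(t)^*$ is $2n$. The $\omega_j(z)$ are the roots of $z-x-\delta(z)f(x)f^*(x)$, with $\delta$ as in \eqref{eq:LS}.

For $P=t+YtY$ we have $\partial P=1\otimes1+Y\otimes Y$. There are two subordination functions, both with values in $\C^+$. They are found from \eqref{eq:fix} with
\[
 J=1,\qquad C=\frac1z\begin{pmatrix}1&Y\\Y&Y^2\end{pmatrix}.
\]
For $P=tYtYt$ we have $\partial P=1\otimes YtYt+tY\otimes Yt+tYtY\otimes1$, and the signature is $(2,1)$.

\subsection{Example: The square of the commutator}\label{ex:comm}
The polynomial $K=i(XY-YX)$ is shallow of rank $2$. Let $\delta_K(w,x)$ be its function \eqref{eq:delta}. The joint moments of $X$ and $Y$ are real. So for odd $n$ the real number $\varphi(X^kK^n)$ is also purely imaginary, and $\E[K^n]=0$ (compare \cite{NS}). Hence
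\[
 \E[(w^2-K^2)^{-1}]=w^{-1}\E[(w-K)^{-1}]=(w^2-w\,\delta_K(w,X))^{-1}.
\]
This is the inverse of a quadratic polynomial in $X$ for all distributions, although $K^2$ has rank $4$ and is not shallow. So the condition on the degree in Theorem~\ref{thm:shallow}(b) cannot be omitted.

\subsection{Example: Selfadjointness is needed}
Consider $P=2X+XYX$. By \cite[Theorem 4.1]{LS}, we have $\E[(z-P)^{-1}]=(z-2X-\delta X^2)^{-1}$, where
\[
 \delta=\tilde\eta_Y\bigl(\tilde\eta_{X^2(z-2X)^{-1}}(\delta)\bigr)
\]
and $\tilde\eta$ is the shifted Boolean cumulant series. As identities of power series in $1/z$, these are polynomial in the moments of $Y$. So they hold for nonselfadjoint $Y$ too, and they determine $\delta$.

The series $s(z)=\tilde\eta_{X^2(z-2X)^{-1}}(-1/z)=\varphi(X^2)/z+\cdots$ is invertible under composition in the variable $1/z$. The requirement $\tilde\eta_Y(s(z))=-1/z$ thus defines a real sequence of moments with a convergent $R$-transform $R_0$. By \cite{BV95} and rescaling, for any convergent real series $R_0$ and all large $\sigma$, the series $R_0(w)+\sigma^2w$ is the $R$-transform of a bounded selfadjoint variable $Y_1$. Let $Y_2$ be centered semicircular with variance $\sigma^2$, and let $X,Y_1,Y_2$ be free. Then $Y=Y_1+iY_2$ has the required moments, and for all large $z$
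\[
 \E[(z-2X-X(Y_1+iY_2)X)^{-1}]=z\,(z-X)^{-2}.
\]
For nonselfadjoint polynomials in free selfadjoint variables, the question from \cite{LS2} therefore has a negative answer.

\subsection{Example: Boundedness is needed}
Consider $P=X^3+XYX$, with $Y$ selfadjoint and possibly unbounded. By \cite{BKS}, the system
\begin{equation}\label{eq:BKS}
 G_Y(w)=\frac1{w-\delta}=\varphi\bigl(X^2(z-X^3-\delta X^2)^{-1}\bigr)
\end{equation}
has a unique solution $(w,-\delta)\in\C^+\times\C^+$, the attracting fixed point of an analytic self-map. Such fixed points converge when $Y$ is approximated by truncations. So $\E[(z-P)^{-1}]=(z-X^3-\delta X^2)^{-1}$, as in the bounded case.

Let $X$ have its spectrum in $[1-\varepsilon,1+\varepsilon]$, with $\varepsilon$ small, and put
\[
 w(\omega)=-\frac32\omega-\varphi\bigl(X^2(X-\omega)^{-2}(X+\omega/2)^{-1}\bigr)^{-1}.
\]
Let $\Sigma=\{|\omega|<1/4\}\cup\{\pi/4<\arg\omega<3\pi/4\}$. On the union of a larger disc and a larger sector we have
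\[
 w(\omega)=-1-\omega^3/2+O(\varepsilon(1+|\omega|^3)).
\]
By Cauchy's estimates and Rouch\'e's theorem, $w$ has exactly two critical points in $\Sigma$. They are real, because $w'(\pm1/4)<0$ and $w'(0)=\frac32(\varphi(X^{-2})/\varphi(X^{-1})^2-1)>0$. Since $w$ is real on $[-1/4,1/4]$, the same estimates give $\Im w\le0$ on the boundary of $\Sigma\cap\C^+$.

Hence $w$ maps $\{\omega\in\Sigma\cap\C^+:\Im w(\omega)>0\}$ properly and without critical points to $\C^+$. So it has an inverse branch $\chi:\C^+\to\C^+$, and $\chi(w)=O(|w|^{1/3})$ at infinity. By \cite[Proposition 5.2]{BV93} there is a selfadjoint $Y$ with $1/G_Y(w)=w+\frac32\chi(w)$.

We choose the branch $\chi$ whose range contains $iy$ for large $y$. For $\omega$ near such a point, \eqref{eq:BKS} holds with $z=-\omega^3/2$, $\delta=-3\omega/2$ and $w=w(\omega)$. By analytic continuation, for all $z\in\C^+$,
\[
 \E[(z-X^3-XYX)^{-1}]=-(X-\omega)^{-2}(X+\omega/2)^{-1},
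\]
where $\omega^3=-2z$ and $\pi/3<\arg\omega<2\pi/3$. The double pole is present for every $z$, so \eqref{eq:A} fails for this unbounded $Y$.

\end{document}
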